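# Blind recovery of multiband signals at the Landau–Widom count in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davenport and Wakin showed that a finite window of a signal occupying $K$ unknown bands can be recovered from a number of random measurements proportional to the Landau count $L$. Their high-accuracy theorem needs a projection for which no efficient algorithm is known. We give a polynomial-time decoder that, over a wide parameter range, reaches relative error $\varepsilon$ from

$$L+\Big(\frac{2}{\pi^2}+o(1)\Big)K\log\frac1\varepsilon\;\log\frac{L}{K\log(1/\varepsilon)}$$

Gaussian measurements. Both terms are optimal, constants included, even among schemes that know the bands and have unlimited computing time.

## 1. Introduction

### 1.1 Setting

Let $e_\nu=N^{-1/2}(e^{2\pi i\nu l/N})_{l=0}^{N-1}$ be the unit tone of frequency $\nu\in\mathbb R/N\mathbb Z$. For $1\le K\le N$ and $0\le L\le N$, a *$(K,L)$-band set* is a nonempty union $\Omega\subset\mathbb R/N\mathbb Z$ of at most $K$ closed arcs of total length at most $L$. Thus $L$ is the Landau rate times the window length. Put $b=L/K$.

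An *$\Omega$-process* is a random $x\in\mathbb C^N$ with $\mathbb E\,xx^*=\int_\Omega e_\nu e_\nu^*\,dF(\nu)$ for some finite positive measure $F$. Any window of a wide-sense stationary sequence with spectrum in $\Omega$ is one. At Nyquist sampling, the model of [1] is the special case of a Gaussian process with flat spectrum on $K$ out of $J=N/b$ fixed bands.

Logarithms are natural. The letters $C,C_0,C_1,\dots$ denote absolute constants unless stated otherwise. *Polynomial time* means a number of exact arithmetic operations polynomial in $N$, $M$ and $\log(1/\varepsilon)$, where $M$ is the number of measurements. The coefficients of one explicit Zolotarev rational function are taken as given.

### 1.2 Previous results

**The source.** Theorem 5.5 of [1] uses $k$ discrete prolate spheroidal (DPSS) vectors per band and $M\ge CK(k+\log(J/K))$ subgaussian measurements. Its relative squared error is $O\big((K/b)\sum_{\ell\ge k}\lambda_\ell\big)$, where $\lambda_\ell$ are the prolate eigenvalues. The decoder needs an exact block-sparse projection in a coherent dictionary, and computing this is left open. The efficient version, Theorem 5.6, needs $k=(1-\gamma)b$ and guarantees only relative squared error $O(K\gamma)$. Later signal-space methods [2, 3] also assume a projection oracle.

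**Efficient recovery with unknown frequencies.** Hankel nuclear-norm minimization recovers a sum of $r$ exponentials from $O(r\log^2N)$ weighted Gaussian measurements [4]. Cai, Chen, Shao and Wang [5] recover multiband signals concentrated in the window to relative squared error $O(\alpha)$ from $\tilde O((K+L)/\alpha)$ point samples.

**Leading constant one.** This is known for generic signals observed for infinite time [6], and asymptotically for random vectors that are sparse or block-sparse in a basis [7, 8]; see also [9]. These results do not treat the spectral leakage of a finite window. Blind sampling that works for all signals at once needs twice the Landau rate [10].

**Known bands.** Landau and Widom [11] proved that, for fixed $\varepsilon$ and a dilated fixed $K$-band set, the time–frequency limiting operator has

$$L+\pi^{-2}K\log(\varepsilon^{-2}-1)\log L+o(\log L)$$

eigenvalues above $\varepsilon^2$. Quantitative versions appear in [12–14] for the discrete case and in [15, 16] for the continuous case. They concern approximation when $\Omega$ is given.

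### 1.3 Results

For $0<\varepsilon<1$ put

$$q=\lceil\log(30/\varepsilon)\rceil,\qquad d=L+\frac2{\pi^2}Kq\log\Big(2+\frac bq\Big)+25Kq .$$

Section 2 assigns to each $(K,L)$-band set a subspace $V_\Omega\subset\mathbb C^N$ with

$$\dim V_\Omega\le d,\qquad \operatorname{dist}(e_\nu,V_\Omega)\le\varepsilon\quad\text{for all }\nu\in\Omega. \tag{1}$$

In particular, $\mathbb E\operatorname{dist}(x,V_\Omega)^2\le\varepsilon^2\,\mathbb E\|x\|^2$ for every $\Omega$-process.

**Theorem 1.** Let $\beta,\eta\in(0,1)$ and

$$M\ge d+\eta Kq\log\Big(2+\frac bq\Big)+\frac C{\eta^2}\Big(K\log\frac{eN}K+\log\frac1\beta\Big).$$

Let $A\in\mathbb C^{M\times N}$ and $w\in\mathbb C^M$ have independent standard complex Gaussian entries. There is a polynomial-time decoder, depending only on $N,K,L,\varepsilon,\beta,\eta$, with the following property. For each fixed $x\in\mathbb C^N$ and $s\ge0$, given $A$ and $y=Ax+sw$, with probability at least $1-\beta$ its output satisfies

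$$\|\hat x-x\|^2\le\frac{300M}{M-d}\Big(\min_\Omega\operatorname{dist}(x,V_\Omega)^2+s^2\Big)+\varepsilon^2\|x\|^2 .$$

No assumption is made on the positions, relative widths, separation or powers of the bands. For an $\Omega$-process independent of $A$, and $s=0$, Markov's inequality gives

$$\|\hat x-x\|^2\le \frac{301M}{\beta(M-d)}\,\varepsilon^2\,\mathbb E\|x\|^2\quad\text{with probability at least }1-3\beta. \tag{2}$$

**Theorem 2.** There is an absolute constant $b_0$ such that the following holds. Suppose $K\mid N$, $L\le N/2$ and $b\ge b_0$, and that $Q=\log(1/(\varepsilon b^2))$ satisfies $\log b\le Q\le b$. Then there are a $(K,L)$-band set $\Omega$ and a Gaussian $\Omega$-process $x$ with $\mathbb E\|x\|^2=1$ having this property. If an $M\times N$ matrix $A$, deterministic or independent of $x$, and an estimator $\hat x(A,Ax)$ achieve $\|\hat x-x\|\le\varepsilon$ with probability at least $1/2$, then

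$$M\ge L+\frac2{\pi^2}KQ\log\frac bQ-9KQ .$$

Consider the task of achieving $\|\hat x-x\|^2\le\varepsilon^2\mathbb E\|x\|^2$ with probability $0.9$, for every $(K,L)$-band set and every $\Omega$-process. Let $M_{\rm known}$ be the least number of linear measurements needed when the (possibly random) matrix and the decoder may depend arbitrarily on $\Omega$ and on the law of $x$. Let $M_{\rm blind}$ be the least number needed by a Gaussian matrix and our decoder, with parameters chosen from $N,K,L,\varepsilon$ alone.

**Corollary 3.** Write $\mathcal L=\log(1/\varepsilon)$. Suppose that $K\mid N$, $L\le N/2$, $b\to\infty$, and

$$\log b=o(\mathcal L),\qquad \mathcal L=o(b),\qquad \log(N/K)=o\big(\mathcal L\log(b/\mathcal L)\big).$$

Then both $M_{\rm known}$ and $M_{\rm blind}$ equal $L+(2/\pi^2+o(1))\,K\mathcal L\log(b/\mathcal L)$.

For example, this applies with $J,K$ fixed, $N\to\infty$ and $\varepsilon=\exp(-N^\alpha)$, $0<\alpha<1$. The number of bands may also grow arbitrarily.

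At the cost of a constant factor, we also get a uniform guarantee for the matrices used in [1].

**Theorem 4.** Let $\sqrt M A$ have i.i.d. real subgaussian entries with mean zero and variance one. Let

$$M\ge C\big(L+Kq+K\log(eN/K)+\log(1/\beta)\big),$$

where $C$ depends only on the subgaussian constant. With probability at least $1-\beta$, simultaneously for all $\Omega$, all $x'\in V_\Omega$ and all $w\in\mathbb C^M$, a polynomial-time decoder given $A$ and $Ax'+w$ returns $\hat x$ with $\|\hat x-x'\|\le5\|w\|+\varepsilon\|x'\|$.

For an $\Omega$-process, take $x'=P_{V_\Omega}x$ and $w=A(x-x')$, so that $\mathbb E\|w\|^2\le\varepsilon^2\mathbb E\|x\|^2$. For $b\ge1$ and any fixed $c>0$, this gives relative error $e^{-cb}$ from $O(L+K\log(eJ/K))$ measurements in polynomial time. In [1] this accuracy required the projection oracle.

**What is new.** To my knowledge, Theorems 1 and 4, and hence the blind half of Corollary 3, are new. The constant $2/\pi^2$ for known bands goes back to [11]. Theorem 2 supplies the discrete form, uniform in $K$, that the comparison needs.

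**Scope.** We replace the DPSS dictionary rather than solve its projection problem. The measurements are dense and the running time is a high-degree polynomial, so the point-sampling and running-time results of [5] are not superseded. We do not claim optimality when $\log(1/\varepsilon)\gg b$. There the oracle-based theorem of [1] can use fewer measurements; see Remark 10.

## 2. A model that can be searched exactly

From now on, vectors are written in the unitary DFT basis, indexed by bins $n\in\mathbb Z_N$. We identify $\Omega$ with its periodic lift to $\mathbb R$. For $n\notin\nu+N\mathbb Z$, a geometric sum and the partial fraction expansion of the cotangent give

$$e_\nu(n)=\frac{1-e^{2\pi i\nu}}{N(1-e^{2\pi i(\nu-n)/N})}=(1-e^{2\pi i\nu})\Big(\frac1{2N}+\frac1{2\pi i}\sum_{\nu'\in\nu+N\mathbb Z}\frac1{n-\nu'}\Big), \tag{3}$$

where the series is summed symmetrically.

We attach the leakage subspaces to the *gaps between bands*. Different gaps have disjoint supports, so their subspaces are exactly orthogonal. The expansions used are those of the fast multipole method [17] and Zolotarev's rational functions, which were applied to prolate matrices in [13, 14].

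### 2.1 Definition

We use Zolotarev's bound in the following form [18, §§3–4]. Let $[\alpha_1,\alpha_2]$ and $[\alpha_3,\alpha_4]$ be disjoint, and put

$$\gamma=\frac{|\alpha_3-\alpha_1||\alpha_4-\alpha_2|}{|\alpha_3-\alpha_2||\alpha_4-\alpha_1|}.$$

There is an explicit rational function of type $(r,r)$ for which the ratio of its maximum modulus on the first interval to its minimum modulus on the second is at most $4\exp(-\pi^2r/\log(16\gamma))$.

Set $\Lambda=2q+b$ and $r=\lceil\pi^{-2}q\log(16\Lambda/q)\rceil$. The intervals $[-\Lambda,-q]$ and $[0,N]$ have $\gamma\le\Lambda/q$. Hence there are polynomials $Z,\tilde Z$ of degree at most $r$ such that

$$\Big|\frac{Z(-h)\tilde Z(t)}{\tilde Z(-h)Z(t)}\Big|\le4e^{-q}\qquad(q\le h\le\Lambda,\ 0\le t\le N), \tag{4}$$

with nonvanishing denominator.

A *gap* is a cyclic interval $G=\{a,\dots,a'\}$ of $g<N$ bins, represented by consecutive integers. Each of its two ends has a coordinate, $t=n-a$ or $t=a'-n$. A *label* consists of an end and a scale $\ell\in\{1,2,4,\dots\}$ with $\ell\le g$.

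For a gap with a set of labels, let $U_G\subset\mathbb C^G$ be spanned by:

- the polynomials in $n$ of degree less than $q$;
- for each end, the functions $p(t)/Z(t)$ with $\deg p<r$;
- for each label, the functions $(t+3\ell/2)^{-j}$, $1\le j\le q$.

A *model* consists of at most $K$ disjoint gaps carrying at most $20K$ labels in total. Let $O$ be the set of bins outside the gaps, and put

$$W=\bigoplus_GU_G,\qquad V=\mathbb C^O\oplus W,\qquad \dim W\le R:=2Kr+21Kq .$$

Let $\mathcal M$ be the family of models. The model without gaps has $V=\mathbb C^N$.

### 2.2 Approximation

**Lemma 5.** Let $G$ be a labelled gap. Suppose each $\nu'\in\nu+N\mathbb Z$ lies outside $[a,a']$, and its distance $h$ from the end facing it satisfies at least one of:

1. $h>g$;
2. $q\le h\le\Lambda$;
3. $\ell\le h\le2\ell$ for a label at that end.

Then some $u\in U_G$ satisfies

$$|e_\nu(n)-u(n)|\le\frac{44e^{-q}}{\pi\operatorname{dist}(n,\nu+N\mathbb Z)}\qquad(n\in G).$$

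If case 1 always applies, then $u$ can be taken to be a polynomial of degree less than $q$, and $q$ may be any positive integer.

*Proof.* Write $D=|n-\nu'|$. We claim that $1/(n-\nu')$ differs from an element of $U_G$ by at most $4e^{-q}\min(1/D,\,2N/D^2)$ at each $n\in G$.

In case 1, expand in powers of $n-c$, where $c=(a+a')/2$. The remainder after $q$ terms has modulus $\vartheta^q/D$, where $\vartheta=|n-c|/|\nu'-c|\le1/3$. Since $|n-c|\le N/2$ and $D\le\frac43|\nu'-c|$, we also have $\vartheta\le2N/(3D)$. This gives the claim.

Otherwise $h\le g$, so $D=t+h\le2N$. It suffices to approximate $1/(t+h)$ with relative error $4e^{-q}$. In case 2, use

$$\frac1{t+h}\Big(1-\frac{Z(-h)\tilde Z(t)}{\tilde Z(-h)Z(t)}\Big).$$

The polynomial $\tilde Z(-h)Z(t)-Z(-h)\tilde Z(t)$ vanishes at $t=-h$, so this function equals $p(t)/Z(t)$ with $\deg p<r$. Its relative error is bounded by (4). In case 3, take $q$ terms of the geometric series with ratio $(3\ell/2-h)/(t+3\ell/2)$, whose modulus is at most $1/3$. This proves the claim.

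The errors are absolutely summable over $\nu'$. Hence the approximants sum symmetrically to an element of $U_G$. The nearest $\nu'$ is at a distance $D_0\le N/2$ from $n$. The others are at distances at least $(j-\frac12)N$, two for each $j\ge1$. The total error is therefore at most

$$4e^{-q}\big(1/D_0+2\pi^2/N\big)\le44e^{-q}/D_0.$$

Substitute in (3), noting that $U_G$ contains the constants. ∎

**Proposition 6.** For every $(K,L)$-band set $\Omega$, some model $V_\Omega$ satisfies (1).

*Proof.* Let $O$ be the set of bins within distance $q$ of $\Omega$. It is nonempty, and

$$|O|\le L+K(2q+1)\le\tfrac32K\Lambda.$$

Take as gaps the maximal runs of the remaining bins. There are at most $K$ of them. Give an end of a gap the dyadic label $\ell$ whenever $\Lambda/2<\ell\le g$ and $\Omega$ has a point beyond that end at a distance in $[\ell,2\ell]$.

Every point of $\Omega$ lies outside each interval $[a,a']$, at some distance $h>q$. If $\Lambda<h\le g$, then a label covers $h$. So Lemma 5 applies to all gaps and all $\nu\in\Omega$. The sum of $\operatorname{dist}(n,\nu+N\mathbb Z)^{-2}$ over all gap bins is at most $2\sum_{j\ge1}j^{-2}=\pi^2/3$. Therefore

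$$\operatorname{dist}(e_\nu,V_\Omega)\le 44e^{-q}/\sqrt3\le26e^{-q}\le\varepsilon. \tag{5}$$

Next we count the labels. Suppose a left end $a$ has label $\ell$. Then $O$ contains $a-1$ and an integer in $[a-2\ell,a-\ell]$. So every gap meeting the window $\{a-\ell,\dots,a-1\}$ has length less than $2\ell$.

For fixed $\ell$ these windows are disjoint, because they are the translates by $-\ell$ of initial segments of disjoint gaps. Thus the number of left labels at scale $\ell$ is at most

$$\frac1\ell\Big(|O|+\sum_{G:\,|G|<2\ell}|G|\Big).$$

Summing over dyadic $\ell>\Lambda/2$ gives at most $4|O|/\Lambda+4K\le10K$. Right ends are symmetric, so we have constructed a model.

Finally, $\dim V_\Omega\le|O|+R\le d$. Here we used $q\ge4$ and $2r\le\frac2{\pi^2}q\log(2+b/q)+0.6q+2$. ∎

### 2.3 Counting and searching

For $B\subset\mathbb Z_N$, let $P_B$ be the coordinate projection. Let $\operatorname{Select}(z,\tau,B)$ return a model minimizing

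$$\operatorname{dist}(P_Bz,P_BV)^2+\tau\dim(P_BV). \tag{6}$$

**Lemma 7.** We have $\log|\mathcal M|\le5K\log(eN/K)$. Select can be computed in polynomial time. So can a nearest point to $z$ in the union of the models of dimension at most $d$.

*Proof.* A system of $j$ gaps is determined by its sets of left and right ends, giving at most $(eN/j)^{2j}$ choices. A gap of length $g$ has at most $(2g)^2$ label sets. By the AM–GM inequality, the system has at most $(2N/j)^{2j}$ labellings. Hence

$$|\mathcal M|\le(K+1)(eN/K)^{4K}\le(eN/K)^{5K}.$$

There are at most $4N^4$ individual labelled gaps. By orthogonality, (6) is a sum of one cost for each gap and a cost $\tau$ for each bin of $O\cap B$. Each gap cost is computed by linear algebra.

Try all $N$ places to cut the circle. For each cut, run a dynamic program whose state records the position and the numbers of gaps and labels used. A step appends either one bin of $O$ or one labelled gap. For the nearest-point problem, set $\tau=0$ and $B=\mathbb Z_N$, and record the accumulated dimension as well. ∎

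## 3. Decoding with leading constant one

This section applies to any finite family $\mathcal M$ of models $V=\mathbb C^O\oplus W$ with $W\subset\mathbb C^{O^c}$ and $\dim W\le R$, provided it includes the model with $O=\mathbb Z_N$. Let $A$, $w$ and $y=Ax+sw$ be as in Theorem 1. Fix $0<\eta\le1/100$ and put

$$H=\log|\mathcal M|+\log(e/\beta).$$

For a subspace $V$ with $m_V:=M-\dim V>0$, define

$$x_V=\arg\min_{v\in V}\|y-Av\|,\qquad z_V=x_V+\frac{A^*(y-Ax_V)}{m_V},\qquad\hat\sigma_V=\frac{\|y-Ax_V\|}{m_V}.$$

The vector $z_V$ is a debiased estimate with a degrees-of-freedom correction, as in [19]. Up to normalization, $\hat\sigma_V^2$ is the generalized cross-validation score. It estimates

$$\sigma_V^2=\frac{\operatorname{dist}(x,V)^2+s^2}{m_V},$$

which is the quantity our decoder contracts.

### 3.1 The debiased estimate behaves like the signal plus white noise

**Lemma 8.** There is $C_0$ such that the following holds. Let $V,E\subset\mathbb C^N$ be fixed subspaces, let $u\ge1$, and suppose $m_V\ge C_0u/\eta^2$. Put $Y=\|P_Ex\|^2+\sigma_V^2\dim E$. With probability at least $1-e^{-u}$,

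$$|\hat\sigma_V^2-\sigma_V^2|\le\eta\sigma_V^2,\qquad\|x_V-x\|^2\le3M\sigma_V^2, \tag{7}$$

$$\big|\,\|P_Ez_V\|^2-Y\big|\le\eta Y+C_0\sigma_V^2u/\eta. \tag{8}$$

*Proof.* Append $w$ as a column of $A$ and $s$ as a coordinate of $x$. This changes none of $x_V$, $\hat\sigma_V$, $P_Ez_V$ and $P_Ex$, and can only increase $\|x_V-x\|$. So we may assume $s=0$.

Write $m=m_V$, $\sigma=\sigma_V$ and $x=P_Vx+\rho v$, where $\rho=\sigma\sqrt m$. If $\rho=0$, then almost surely $x_V=z_V=x$ and $\hat\sigma_V=0$, and there is nothing to prove. Otherwise $v$ is a unit vector orthogonal to $V$.

The restriction $A_V$ of $A$ to $V$, the vector $h=Av$, and the restriction of $A$ to $(V+\mathbb Cv)^\perp$ are independent standard Gaussians. Let $h^\perp$ be the component of $h$ orthogonal to the range of $A_V$. Then

$$x_V=P_Vx+\rho A_V^\dagger h,\qquad y-Ax_V=\rho h^\perp .$$

The variable $S=\|h^\perp\|^2$ has law $\mathrm{Gamma}(m)$ and is independent of $A_V^\dagger h$. Moreover

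$$A^*h^\perp=Sv+\sqrt S\,g_2,$$

where $g_2$ is a standard Gaussian on $(V+\mathbb Cv)^\perp$ independent of $(A_V,h)$.

We next identify the law of $A_V^\dagger h$ when $V\ne\{0\}$. It is unitarily invariant, and given $A_V$ it is Gaussian with covariance $(A_V^*A_V)^{-1}$. The reciprocal of a diagonal entry of this matrix is the squared distance from one column of $A_V$ to the span of the others. This has law $\mathrm{Gamma}(m+1)$. By unitary invariance, $A_V^\dagger h$ therefore has the law of $g_1/\sqrt{S'}$, with $g_1$ standard on $V$ and $S'\sim\mathrm{Gamma}(m+1)$. If $V=\{0\}$, take $g_1=0$.

Introduce one more scalar standard Gaussian $g_0$. With $S,S',g_0,g_1,g_2$ independent, we obtain the joint representation

$$\hat\sigma_V^2=\sigma^2S/m,\qquad \|x_V-x\|^2=\sigma^2\big(m+(m/S')\|g_1\|^2\big),\qquad z_V=x+\sigma\xi+\sigma\zeta v,$$

where

$$\xi=\sqrt{m/S'}\,g_1+\sqrt{S/m}\,g_2+g_0v,\qquad\zeta=\frac{S-m}{\sqrt m}-g_0 .$$

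By standard Gamma tail bounds, if $C_0$ is large then, except with probability $e^{-u}/2$,

$$|S/m-1|\le\eta/4,\qquad |m/S'-1|\le\eta/4,\qquad|\zeta|\le C\sqrt u,\qquad\|g_1\|^2\le2\dim V+Cu.$$

These bounds imply (7).

Now condition on values of $S,S'$ satisfying the first two bounds. Then $\xi$ is Gaussian with covariance between $(1-\eta/4)I$ and $(1+\eta/4)I$. So the conditional mean $Y'$ of $\|P_E(x+\sigma\xi)\|^2$ satisfies $|Y'-Y|\le\eta Y/4$. By Gaussian concentration of the norm, $\|P_E(x+\sigma\xi)\|$ is within $C\sigma\sqrt u$ of $\sqrt{Y'}$, except with probability $e^{-u}/2$.

Adding the term $\sigma\zeta v$ only changes $C$. Squaring and applying the AM–GM inequality gives

$$\big|\,\|P_Ez_V\|^2-Y'\big|\le\eta Y'/2+C\sigma^2u/\eta,$$

and (8) follows. ∎

### 3.2 The decoder

Put $m_0=5C_0H/\eta^2$. Start from $V=\{0\}$ and repeat the following at most $T$ times.

1. Compute $z=z_V$ and $\tau=\frac54\hat\sigma_V^2$.
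2. Let $V_1=\mathbb C^{O_1}\oplus W_1$ be $\operatorname{Select}(z,\tau,\mathbb Z_N)$.
3. Let $V_2=\operatorname{Select}(z,\tau,O_1)$, and put $V^+=W_1\oplus P_{O_1}V_2$.
4. If $m_{V^+}<m_0$, stop. Otherwise replace $V$ by $V^+$.

Among all values taken by $V$, choose one with the least $\hat\sigma_V$, and output $\hat x=x_V$.

Step 2 is penalized model selection in the style of Mallows' $C_p$. It may trade many needed coordinates for equally many useless ones. Step 3 removes enough of the useless ones to pay for the resulting fluctuations.

**Theorem 9.** There is $C_1$ such that, for fixed $x$ and $s$, the following holds with probability at least $1-\beta$. For every model $V_*$ with

$$\mu:=M-\dim V_*\ge C_1(\eta R+H/\eta^2),$$

the output satisfies

$$\|\hat x-x\|^2\le\frac{300M}\mu\big(\operatorname{dist}(x,V_*)^2+s^2\big)+4\cdot3^{-T}\|x\|^2 .$$

*Proof.* **The good event.** Every iterate belongs to a fixed family of at most $|\mathcal M|^2+1$ subspaces. Consider also the subspaces

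$$E=(P_BV'+P_BV'')\ominus P_BV',$$

where $V',V''$ are models and $B$ is the coordinate set $O$ of a third model. There are at most $|\mathcal M|^3$ of these.

Apply Lemma 8 with $u=5H$ and take a union bound. With probability at least $1-\beta$, (7) and (8) hold for all these $E$ and all possible iterates with $m_V\ge m_0$. The rest of the proof is deterministic.

Write $V_*=\mathbb C^{O_*}\oplus W_*$ and $\delta=\operatorname{dist}(x,V_*)$. Consider a round starting from $V$ with $m_V\ge m_0$ and $\sigma:=\sigma_V>0$. By (7),

$$\kappa:=\frac{\tau}{(1-\eta)\sigma^2}-1\in[0.25,\,0.28].$$

**A comparison inequality.** Let $B$ be the set used in step 2 or step 3, and let $U$ be the image under $P_B$ of the selected model. Let $U'$ be the image under $P_B$ of any model, and assume $\operatorname{dist}(P_Bx,U')\le\delta$. Put

$$E=(U+U')\ominus U,\qquad E'=(U+U')\ominus U',\qquad \Delta'=\dim U'-\dim U=\dim E-\dim E'.$$

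Minimality in (6) says that $\|P_Ez\|^2-\|P_{E'}z\|^2\le\tau\Delta'$. Also $\|P_{E'}x\|\le\delta$. Applying (8) to $E$ and $E'$ gives

$$(1-\eta)\|P_Ex\|^2\le\big(\tau-(1-\eta)\sigma^2\big)\Delta'+2\eta\sigma^2\dim E'+(1+\eta)\delta^2+10C_0\sigma^2H/\eta .$$

Since $\operatorname{dist}(P_Bx,U)^2\le\|P_Ex\|^2+\delta^2$, it follows that

$$\frac{\operatorname{dist}(P_Bx,U)^2}{\sigma^2}\le\kappa\Delta'+3\eta\dim E'+\Xi,\qquad\Xi:=\frac{3\delta^2}{\sigma^2}+\frac{11C_0H}\eta. \tag{9}$$

**Three comparisons.** Define

$$\omega=|O_1\setminus O_*|,\qquad\Delta_1=\dim V_*-\dim V_1,\qquad\Delta_2=|O_1|-\dim P_{O_1}V_2,$$

$$D_1=\operatorname{dist}(x,V_1)^2/\sigma^2,\qquad D_2=\operatorname{dist}(P_{O_1}x,P_{O_1}V_2)^2/\sigma^2 .$$

By orthogonality, $\operatorname{dist}(x,V^+)^2=\sigma^2(D_1+D_2)$. Also $m_{V^+}=\mu+\Delta$, where $\Delta=\Delta_1+\Delta_2$.

In step 2, compare with $U'=V_*$. Since $V_1+V_*=V_*+\mathbb C^{O_1\setminus O_*}+W_1$, we have $\dim E'\le\omega+R$. Hence

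$$D_1\le\kappa\Delta_1+3\eta(\omega+R)+\Xi. \tag{10}$$

In step 3, first compare with $U'=\mathbb C^{O_1}$, the image of the full model. Then $E'=\{0\}$, so

$$D_2\le\kappa\Delta_2+\Xi. \tag{11}$$

Next compare with $U'=P_{O_1}V_*$. This space contains $\mathbb C^{O_1\cap O_*}$, so $\dim E'\le\omega$. Its dimension is at most $|O_1|-\omega+R$. Hence

$$D_2\le\kappa(\Delta_2-\omega+R)+3\eta\omega+\Xi. \tag{12}$$

Add (10), $1-24\eta$ times (11), and $24\eta$ times (12). The coefficient of $\omega$ is $3\eta+72\eta^2-24\eta\kappa$, which is negative. The coefficient of $R$ is at most $10\eta$. Therefore

$$D_1+D_2\le\kappa\Delta+10\eta R+2\Xi. \tag{13}$$

**Contraction.** Choose $C_1$ so that the hypothesis on $\mu$ implies both $\mu\ge2m_0$ and $10\eta R+22C_0H/\eta\le\mu/16$. Suppose that $\sigma^2>96(\delta^2+s^2)/\mu$. Then (13) gives

$$0\le\operatorname{dist}(x,V^+)^2+s^2\le\sigma^2(\kappa\Delta+\mu/8)\le\kappa\sigma^2(\Delta+\mu/2).$$

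Thus $\Delta\ge-\mu/2$, so $m_{V^+}\ge\mu/2\ge m_0$ and the decoder does not stop. Dividing by $m_{V^+}=\mu+\Delta$ gives

$$\sigma_{V^+}^2\le\kappa\sigma^2\le\sigma^2/3.$$

Initially $m_V=M\ge m_0$ and $\sigma_V^2=(\|x\|^2+s^2)/M$. So some iterate satisfies

$$\sigma_V^2\le\max\Big\{\frac{96(\delta^2+s^2)}\mu,\ \frac{3^{-T}(\|x\|^2+s^2)}M\Big\}.$$

By (7), the squared error of the output is at most $3M\frac{1+\eta}{1-\eta}$ times this quantity. That is at most

$$294\,(M/\mu)(\delta^2+s^2)+4\cdot3^{-T}(\|x\|^2+s^2).$$

Since $M\ge\mu$, the theorem follows. ∎

**Remark 10.** If running time is ignored, Lemma 8 also sharpens [1, Theorem 5.5] for complex Gaussian matrices and every $k$. Minimize $\hat\sigma_V$ over the $\binom JK$ spans of $K$ DPSS blocks. By (7) with $\eta=1/100$ and a union bound,

$$M\ge Kk+C\big(K\log(eJ/K)+\log(1/\beta)\big)$$

measurements give squared error at most $\frac{4M}{M-Kk}\big(\min_V\operatorname{dist}(x,V)^2+s^2\big)$ with probability at least $1-\beta$.

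## 4. Proofs of Theorems 1 and 4

*Proof of Theorem 1.* The unitary DFT preserves the law of $A$. Use the family of Section 2, for which $R\le34Kq\log(2+b/q)$. We may assume $C_1\ge3$.

Apply Theorem 9 with $T=2q$ and with $\eta/(34C_1)$ in place of $\eta$. By Proposition 6 and Lemma 7, every $V_\Omega$ satisfies its hypothesis, with $\mu\ge M-d$. Also $4\cdot3^{-2q}\le\varepsilon^2$. Each round consists of one least-squares problem and two calls to Select, so the running time is polynomial. ∎

*Proof of Theorem 4.* Let $\mathcal U$ be the union of the models of dimension at most $d$. Since $q\log(2+b/q)\le q+b$, we have $d=O(L+Kq)$.

By [1, Lemma 3.1], for a fixed subspace $F$ and $M\ge C(\dim F+\log(4/\beta'))$, the bounds

$$\tfrac34\|v\|^2\le\|Av\|^2\le\tfrac54\|v\|^2\qquad(v\in F)$$

hold with probability at least $1-\beta'$. This statement does not depend on the choice of orthonormal basis. By Lemma 7 and a union bound, with probability at least $1-\beta$ the bounds hold on every sum of three models of dimension at most $d$.

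Run Blumensath's projected iteration [20]. Set $x^0=0$, and let $x^{j+1}$ be a nearest point of $\mathcal U$ to $z=x^j+A^*(y-Ax^j)$. By Lemma 7, each step takes polynomial time.

Let $F$ be a sum of three such models that contains $x'$, $x^j$ and $x^{j+1}$. The nearest-point property gives $\|x^{j+1}-P_Fz\|\le\|x'-P_Fz\|$. Hence

$$\|x^{j+1}-x'\|\le2\big\|P_F(I-A^*A)(x^j-x')+P_FA^*w\big\|\le\tfrac12\|x^j-x'\|+\sqrt5\,\|w\| .$$

Stop after $\lceil\log_2(1/\varepsilon)\rceil$ steps. ∎

## 5. The lower bound

*Proof of Theorem 2.* We find many well-conditioned tones in one band and then repeat that band $K$ times. Put $N'=N/K\ge2b$, $b'=\lfloor b\rfloor$ and $h=\pi^2/Q$. Taking $b_0$ large ensures $Q\ge13$, so $h\le1$.

**Choice of tones.** Let $t_1=3/4$, and let $t_{j+1}$ be the least element of $\mathbb Z+3/4$ that is at least $e^ht_j$. Let $p$ be the number of $t_j$ not exceeding $b/8$. Since $t_{j+1}+1/h\le e^h(t_j+1/h)$, we have $b/8<t_{p+1}\le2e^{hp}/h$. Hence

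$$p\ge\pi^{-2}Q\log(b/Q)-Q. \tag{14}$$

Let $\mathcal F\subset[0,b]$ consist of the integers $0,\dots,b'$ and the $2p$ half-integers

$$b'+\tfrac14-t_j,\qquad-\tfrac14+t_j\qquad(1\le j\le p).$$

Then $|\mathcal F|\le3b$. Let $\Phi$ have as columns the length-$N'$ unit tones with these frequencies, written in the DFT basis. Let $\Gamma$ be its $2p\times2p$ submatrix with the half-integer columns and the rows

$$b'+\tfrac14+t_j,\qquad-\tfrac14-t_j\qquad(1\le j\le p).$$

Modulo $N'$, these rows are distinct bins outside $\{0,\dots,b'\}$. We view $\Gamma$ as a $2\times2$ block matrix, with one block row and one block column for each edge of the band.

**Diagonal blocks.** Put $\alpha_j=\pi t_j/N'\in(0,\pi/16]$ and $u_j=\log\tan\alpha_j$. By (3), up to unimodular row and column factors, each diagonal block has entries

$$\frac1{N'\sin(\alpha_i+\alpha_j)}=\frac{\operatorname{sech}((u_i-u_j)/2)}{\sqrt{N'\sin2\alpha_i}\,\sqrt{N'\sin2\alpha_j}} .$$

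Since $\tan\alpha/\alpha$ is increasing, $u_{j+1}-u_j\ge h$. For frequencies with this separation, the Montgomery–Vaughan inequality [21] states that

$$\int_{-X}^X\Big|\sum_j c_je^{iu_jt}\Big|^2dt\ge(2X-2\pi/h)\sum_j|c_j|^2.$$

Take $X=\pi/h+1$ and use the identity $\operatorname{sech}(u/2)=\int_{\mathbb R} e^{iut}\operatorname{sech}(\pi t)\,dt$. It follows that the matrix $(\operatorname{sech}((u_i-u_j)/2))_{i,j}$ has least eigenvalue at least $2\operatorname{sech}(Q+\pi)\ge2e^{-Q-\pi}$.

Since $N'\sin2\alpha_j\le2\pi t_j\le b$, both diagonal blocks have least singular value at least

$$\gamma:=2e^{-Q-\pi}/b .$$

**Off-diagonal blocks.** The rows of such a block lie in an interval of at most $b/8+1$ bins. All periodic copies of its column frequencies are at distance at least $7b/8$ from that interval.

Apply case 1 of Lemma 5 with $N'$ in place of $N$ and $k=\lceil3Q\rceil$ in place of $q$. As in (5), each column of the block is within $26e^{-k}$ of a polynomial of degree less than $k$. So the off-diagonal part of $\Gamma$ is within $26\sqrt b\,e^{-k}$, in operator norm, of a matrix of rank at most $2k$. This error is at most $\gamma/2$, because $Q\ge\max(13,\log b)$.

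On the kernel of that low-rank matrix we therefore have $\|\Gamma v\|\ge\gamma\|v\|/2$. The kernel has dimension at least $2p-2k$.

**Adding the integer tones.** Take $v$ in this kernel and arbitrary coefficients $c\in\mathbb C^{b'+1}$ for the integer tones. Those tones vanish on the rows of $\Gamma$, so $\|v\|\le(2/\gamma)\|\Phi(c,v)\|$.

The integer tones are orthonormal, and so are the half-integer tones. Hence $\|c\|\le\|\Phi(c,v)\|+\|v\|$, and thus $\|(c,v)\|\le(5/\gamma)\|\Phi(c,v)\|$. Consequently $\Phi\Phi^*$ has at least

$$D:=b'+1+2p-2k$$

eigenvalues that are at least $\gamma^2/25$.

**Repeating the band.** Let $\Omega=[0,b]+N'\mathbb Z$, which is a $(K,L)$-band set. With independent standard complex Gaussians $g_{\nu,j}$ and length-$N$ tones, put

$$x=(K|\mathcal F|)^{-1/2}\sum_{\nu\in\mathcal F}\sum_{j=0}^{K-1}g_{\nu,j}\,e_{\nu+jN'} .$$

Then $\mathbb E\|x\|^2=1$. In the time domain, the sum over $j$ cancels every covariance entry whose indices are incongruent modulo $K$. So the covariance is unitarily equivalent to a direct sum of $K$ copies of $\Phi\Phi^*/(K|\mathcal F|)$. It has at least $KD$ eigenvalues that are at least $\lambda/K$, where

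$$\lambda=\frac{\gamma^2}{75b}=\frac{4e^{-2\pi}}{75}\,b\,\varepsilon^2 .$$

Suppose $M\le K(D-1)$. Given $A$ and $Ax$, the vector $x$ is Gaussian, and its covariance is the original one minus a matrix of rank at most $M$. By Weyl's inequality, it still has $K$ eigenvalues that are at least $\lambda/K$.

The projection of $x$ onto the corresponding eigenvectors has conditional density at most $(K/(\pi\lambda))^K$ on $\mathbb C^K$. A ball of radius $\varepsilon$ there has volume $(\pi\varepsilon^2)^K/K!$. So every estimator succeeds with probability at most $(e\varepsilon^2/\lambda)^K$. This is less than $1/2$ when $b_0$ is large.

Hence $M>K(D-1)$. By (14),

$$D-1\ge b+\frac2{\pi^2}Q\log\frac bQ-8Q-3,$$

which proves the theorem. ∎

*Proof of Corollary 3.* Clearly $M_{\rm known}\le M_{\rm blind}$. In Theorem 2 we have $Q=(1+o(1))\mathcal L$ and $\log(b/Q)\to\infty$. This gives the lower bound on $M_{\rm known}$.

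For the upper bound on $M_{\rm blind}$, apply Theorem 1 with $\beta=1/30$ and accuracy parameter $\varepsilon/(200\sqrt b)$. Then $q=(1+o(1))\mathcal L$. Eventually $d\le2L$, and always $M-d\ge K$, so $M/(M-d)\le3b$. Thus (2) gives the required error with probability at least $0.9$.

Finally, let $\eta\to0$ slowly enough that $\eta^{-2}\log(eN/K)=o(\mathcal L\log(b/\mathcal L))$. The number of measurements is then $L+(2/\pi^2+o(1))K\mathcal L\log(b/\mathcal L)$. ∎

## References

1. M. Davenport, M. Wakin, *Compressive sensing of analog signals using discrete prolate spheroidal sequences*, arXiv:1109.3649.
2. M. Davenport, D. Needell, M. Wakin, *Signal space CoSaMP for sparse recovery with redundant dictionaries*, arXiv:1208.0353.
3. R. Giryes, D. Needell, *Near oracle performance and block analysis of signal space greedy methods*, arXiv:1402.2601.
4. J.-F. Cai, X. Qu, W. Xu, G.-B. Ye, *Robust recovery of complex exponential signals from random Gaussian projections via low rank Hankel matrix reconstruction*, Appl. Comput. Harmon. Anal. 41 (2016).
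5. D. Cai, X. Chen, X. Shao, Y. Wang, *Learning Fourier-sparse signals and multiband signals*, arXiv:2609.02977.
6. P. Feng, Y. Bresler, *Spectrum-blind minimum-rate sampling and reconstruction of multiband signals*, ICASSP 1996.
7. D. Donoho, A. Javanmard, A. Montanari, *Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing*, IEEE Trans. Inform. Theory 59 (2013).
8. D. Donoho, I. Johnstone, A. Montanari, *Accurate prediction of phase transitions in compressed sensing via a connection to minimax denoising*, IEEE Trans. Inform. Theory 59 (2013).
9. A. Javanmard, A. Montanari, *Subsampling at information theoretically optimal rates*, arXiv:1202.2525.
10. M. Mishali, Y. Eldar, *Blind multi-band signal reconstruction: compressed sensing for analog signals*, arXiv:0709.1563.
11. H. Landau, H. Widom, *Eigenvalue distribution of time and frequency limiting*, J. Math. Anal. Appl. 77 (1980).
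12. Z. Zhu, M. Wakin, *Approximating sampled sinusoids and multiband signals using multiband modulated DPSS dictionaries*, arXiv:1507.00029.
13. S. Karnik, J. Romberg, M. Davenport, *Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences*, Appl. Comput. Harmon. Anal. 55 (2021).
14. L. Gomez, H. Huber, A. Mayeli, *Displacement structure and eigenvalue bounds for multiband prolate matrices*, arXiv:2610.32082.
15. A. Kulikov, M. Dam Larsen, *Sharp estimates for eigenvalues of localization operators with applications to area laws*, arXiv:2603.23832.
16. A. Azimifard, *Uniform sine-kernel determinant asymptotics, tail-side quantiles, and prolate eigenvalue bounds*, arXiv:2608.15808.
17. A. Dutt, V. Rokhlin, *Fast Fourier transforms for nonequispaced data, II*, Appl. Comput. Harmon. Anal. 2 (1995).
18. B. Beckermann, A. Townsend, *On the singular values of matrices with displacement structure*, SIAM J. Matrix Anal. Appl. 38 (2017).
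19. A. Javanmard, A. Montanari, *Hypothesis testing in high-dimensional regression under the Gaussian random design model: asymptotic theory*, IEEE Trans. Inform. Theory 60 (2014).
20. T. Blumensath, *Sampling and reconstructing signals from a union of linear subspaces*, IEEE Trans. Inform. Theory 57 (2011).
21. H. Montgomery, R. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974).
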